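\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\Gm}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\OI}{\mathcal{O}_{\infty}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cr}{C^*_{\mathrm{r}}}
\newcommand{\Cu}{C^*_{\mathrm{u}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
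\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Id}{\mathrm{Id}}

\title[Pure infiniteness without exactness]{Pure infiniteness and permanence properties without exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable discrete group. We prove that $G$ is exact if and only if reduced crossed products by strongly pointwise outer actions of $G$ on separable C*-algebras preserve the ideal property. The same holds for the projection property, for topological dimension zero, and for pure infiniteness combined with the ideal property. Pure infiniteness itself can be lost: a finitely generated group permutes the generators of $\mathcal{O}_{\infty}$ in such a way that the reduced crossed product has the compact operators as a subquotient. We also construct two purely infinite C*-algebras, one of them simple, whose minimal tensor product is not purely infinite.

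In the positive direction, we prove that every weakly purely infinite C*-algebra has $m$-comparison for some $m$. This solves the Kirchberg--R{\o}rdam problem, with no exactness assumption, for C*-algebras whose quotients contain no nonzero projections.
\end{abstract}

\maketitle

Most general theorems about nonsimple purely infinite C*-algebras assume that a group, an action, or an algebra is exact. This paper is about what happens without that assumption. We consider three questions:
\begin{itemize}
\item Do reduced crossed products by discrete groups preserve pure infiniteness and its relatives?
\item Do minimal tensor products preserve pure infiniteness?
\item Is every weakly purely infinite C*-algebra purely infinite?
\end{itemize}

Recall that a positive element $a$ is properly infinite if $a \oplus a \precsim a$. By Theorem 4.16 of \cite{KR1}, a C*-algebra $A$ is purely infinite exactly when all its positive elements are properly infinite. Following \cite{KR2}, $A$ has property pi-$n$ if $a^{\oplus n}$ is properly infinite for all $a \in A_+$, and is weakly purely infinite if it has property pi-$n$ for some $n$. The relatives we have in mind are those studied by Pasnicu and Phillips in \cite{PP1}:
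\begin{itemize}
\item The ideal property: each ideal is generated by projections.
\item The projection property: each ideal has an increasing approximate identity of projections.
\item Topological dimension zero: the compact open sets form a base for $\Prim(A)$.
\end{itemize}

The introduction to \cite{PP1} proposes two statements as the strongest that one could hope for. The first is that crossed products by all discrete groups preserve pure infiniteness. The second is that the other three properties are preserved by exact actions which are strongly pointwise outer apart from a finite normal subgroup. We disprove the first. We prove the second for separable algebras and countable groups when the finite normal subgroup is trivial, and we show that exactness of the action cannot be omitted for any countable group which is not exact.

The closest earlier positive results on crossed products are in \cite{RS}, \cite{PP2}, and \cite{KS2}. They assume exactness of the action and various freeness conditions. For tensor products, Theorem 1.3 of \cite{KS1} says that $A \otimes_{\min} B$ is strongly purely infinite if one factor is strongly purely infinite and the other is exact. Example 6.3 of \cite{KS1} shows that this fails for the maximal tensor product, and \cite{PR} shows that the minimal tensor product can lose the ideal property. We know of no earlier example in which a minimal tensor product, or a reduced crossed product by a discrete group, loses pure infiniteness.

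The third question is part of Question 9.5 of \cite{KR2}. The answer is yes for algebras with topological dimension zero \cite{ER}. The recent preprint \cite{OAI} shows that it is yes for exact algebras, and that pure infiniteness always implies strong pure infiniteness. We do not settle the third question in full. We prove a comparison theorem for all weakly purely infinite algebras, and use it to settle the case opposite to that of \cite{ER}, in which there are no projections at all.

Section \ref{S1} contains the positive result for exact actions. In Section \ref{S2} we show that ghost operators on $\ell^2(G)$ give rise to hereditary subalgebras of quotients of crossed products of purely infinite algebras. This yields the characterization of exactness (Theorem \ref{T:Char}) and the failure of pure infiniteness (Theorem \ref{T:Exp} and Corollary \ref{C:Wreath}). Section \ref{S3} gives the tensor product example (Theorem \ref{T:Tensor}). Section \ref{S4}, which is independent of the others, treats weak pure infiniteness (Theorem \ref{T:Comp}).

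Ideals are closed and two sided, groups are discrete, and $\otimes$ is the minimal tensor product. We write $K$ for the compact operators, and $\Her(a)$ and $\Id(a)$ for the hereditary subalgebra and the ideal generated by $a$. An ideal $I$ is compact if $\Prim(I)$ is compact. Equivalently, if $I$ is the closure of an increasing union of ideals, then it equals one of them. A \emph{hereditary subquotient} of $A$ is an algebra obtained from $A$ by passing finitely many times to quotients and hereditary subalgebras.

The following observations will be used to recognize counterexamples.

\begin{prp}\label{P:Basic}
\mbox{}
\begin{enumerate}
\item Property pi-$n$ and topological dimension zero pass to hereditary subquotients.
\item The projection property implies the ideal property, which implies topological dimension zero.
\item If $J$ is a nonzero C*-algebra, then $J \otimes C([0,1])$ does not have topological dimension zero.
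\end{enumerate}
\end{prp}

\begin{proof}
For pi-$n$, see Proposition 4.5 of \cite{KR2}. The rest of (1) holds because a base of compact open sets gives one for every open or closed subset. For (2), an ideal generated by finitely many projections is compact. For (3), a compact open subset of $\Prim(J) \times (0,1)$ projects onto a compact open subset of $(0,1)$, and is therefore empty.
\end{proof}

\section{Strongly pointwise outer actions of discrete groups}\label{S1}

An action $\af \colon G \to \Aut(A)$ is \emph{exact} if, for each invariant ideal $I$, the kernel of $\Cr(G,A,\af) \to \Cr(G,A/I,\af)$ is $\Cr(G,I,\af)$. A group is exact if and only if all its actions are exact. The action is \emph{strongly pointwise outer} if, for $g \neq 1$, the automorphism induced by $\af_g$ on each nonzero $\af_g$-invariant subquotient is outer.

Results like the theorem of this section are proved in \cite{PP2} for spectrally free actions. The additional point here is that, in topological dimension zero, strong pointwise outerness is enough. Recall that $\theta \in \Aut(A)$ is \emph{properly outer} if $\| \theta|_I - \Ad(u) \| = 2$ for every nonzero $\theta$-invariant ideal $I$ and every unitary $u \in M(I)$.

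\begin{lem}\label{L:PO}
Let $A$ have topological dimension zero, and let $\af \colon G \to \Aut(A)$ be strongly pointwise outer. Then $\af_g$ is properly outer for all $g \neq 1$.
\end{lem}

\begin{proof}
Suppose $\| \af_g|_I - \Ad(u) \| < 2$, with $I$ and $u$ as above. An automorphism at distance less than $2$ from the identity is the exponential of a *-derivation \cite{KdR}. So $\af_g|_I = \Ad(u) \circ \exp(\dt)$ for a *-derivation $\dt$ of $I$.

Choose a nonzero compact ideal $J_1 \subset I$. By compactness and Zorn's Lemma, $J_1$ has a maximal ideal $J_0$. Derivations and inner automorphisms leave ideals invariant, so $\dt$, $\Ad(u)$, and $\af_g$ all act on the simple algebra $J_1/J_0$. Every derivation of a simple C*-algebra is implemented by a multiplier \cite{Sk}. Thus $\af_g$ is inner on $J_1/J_0$, a contradiction.
\end{proof}

We use the following consequence of Lemma 7.1 of \cite{OP}.

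\begin{lem}[Lemma 3.2 of \cite{RS}]\label{L:RS}
Let $G$ be countable, let $A$ be separable, and suppose that $\af_g$ is properly outer for all $g \neq 1$. For every nonzero $b \in \Cr(G,A,\af)_+$ there is a nonzero $a \in A_+$ with $a \precsim b$.
\end{lem}

\begin{thm}\label{T:Pos}
Let $\af$ be an exact strongly pointwise outer action of a countable group $G$ on a separable C*-algebra $A$. Each of the following properties passes from $A$ to $\Cr(G,A,\af)$:
\begin{enumerate}
\item Topological dimension zero.
\item The ideal property.
\item The projection property.
\item Pure infiniteness together with the ideal property.
\end{enumerate}
\end{thm}

\begin{proof}
Set $B = \Cr(G,A,\af)$. In every case $A$ has topological dimension zero. By Lemma \ref{L:PO}, we may apply Lemma \ref{L:RS} to $A/I$ for each invariant ideal $I$.

Let $J \subset B$ be an ideal, and set $I = J \cap A$. By exactness, $J/\Cr(G,I,\af)$ is an ideal in $\Cr(G,A/I,\af)$. It has zero intersection with $A/I$, so it is zero by Lemma \ref{L:RS}. Thus $J = \Cr(G,I,\af)$. Since an approximate identity for $I$ is also one for $J$, we get (2) and (3).

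For (1), it now suffices to show that the ideal $L \subset B$ generated by a compact ideal $I_0 \subset A$ is compact. If $L$ is the closure of an increasing union of ideals $L_{\mu}$, then $I_0$ is the closure of the union of the $L_{\mu} \cap I_0$. So $I_0 \subset L_{\mu}$ for some $\mu$, and $L = L_{\mu}$.

For (4), let $b$ be a nonzero positive element in a quotient $\Cr(G,A/I,\af)$ of $B$. Choose a nonzero $a \in (A/I)_+$ with $a \precsim b$. The ideal of $A/I$ generated by $a$ contains a nonzero projection $q$. Since $A/I$ is purely infinite, $q$ is infinite and $q \precsim a$. Hence $\Her(b)$ contains an infinite projection. By Proposition 4.7 of \cite{KR1}, this condition on all quotients implies that $B$ is purely infinite.
\end{proof}

\section{Ghosts and groups which are not exact}\label{S2}

In this section we prove a converse to Theorem \ref{T:Pos}, and show that reduced crossed products need not preserve pure infiniteness. The idea is that a ghost annihilates, modulo compact operators, the isometries which make the coefficient algebra purely infinite.

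The coefficient algebras come from a construction of Kumjian.

\begin{dfn}\label{D:T}
Let $D$ be a nonzero separable unital C*-algebra. Let $(\ph_i)$ be a countable family of states on $D$, in which each state occurs infinitely often, and such that the direct sum of the GNS representations is faithful. We let $\T(D,(\ph_i))$ be the universal unital C*-algebra generated by a unital copy of $D$ and elements $s_i$ such that
\begin{equation}\label{Eq:Rel}
s_i^* d s_j = \dt_{i,j} \ph_i(d) \cdot 1
\end{equation}
for all $d \in D$ and all $i,j$.
\end{dfn}

\begin{prp}\label{P:T}
Let $Q = \T(D,(\ph_i))$.
\begin{enumerate}
\item $Q$ is separable, simple, and purely infinite, and it contains $D$.
\item The sets $D$, $D s_i Q$, and $Q s_i^* D$ together span a dense subspace of $Q$.
\item If $D = \C$ or $D = C([0,1])$, then $Q \cong \OI$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $H$ be the direct sum of the GNS spaces. Then $Q$ is the Toeplitz algebra \cite{Pm} of the Hilbert bimodule $H \otimes D$. The representation of $D$ on $H$ is faithful, and its range contains no nonzero compact operators. Under these conditions, it is proved in \cite{Km} that the Toeplitz algebra equals the Cuntz--Pimsner algebra and is simple and purely infinite. This gives (1). Part (2) holds because (\ref{Eq:Rel}) reduces every word to one in which no $s_i^*$ precedes an $s_j$.

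Part (3) is clear for $D = \C$. For $D = C([0,1])$, by \cite{Km} and \cite{Pm} the algebra $Q$ is nuclear and the inclusion of $D$ is a KK-equivalence. So the Kirchberg--Phillips classification theorem applies.
\end{proof}

Let $G$ be a countably infinite group, with left regular representation $\ld$. The uniform Roe algebra $\Cu(G) \subset L(\ell^2(G))$ is generated by $\ell^{\infty}(G)$ and $\ld(G)$. An element of $\Cu(G)$ is a \emph{ghost} if its matrix entries vanish at infinity on $G \times G$. The ghosts form an ideal.

\begin{thm}[Roe and Willett \cite{RW}]\label{T:RW}
If $G$ is not exact, then $\Cu(G)$ contains a ghost which is not compact.
\end{thm}

The result in \cite{RW} is stated for bounded geometry metric spaces without property A. For countable groups, property A is equivalent to exactness; see Chapter 5 of \cite{BO}.

Let $D$ be a nonzero separable unital C*-algebra, and fix a faithful state $\ph$ on $D$. Let $Q_D$ be the algebra of Definition \ref{D:T}, with index set $G$ and all states equal to $\ph$. Define the quasifree action $\gm \colon G \to \Aut(Q_D)$ by $\gm_g(s_h) = s_{gh}$ and $\gm_g|_D = \id_D$. Let $\tau$ be the action of $G$ on $\ell^{\infty}(G)$ by left translation.

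\begin{prp}\label{P:Ghost}
Let $C \subset \ell^{\infty}(G)$ be a $\tau$-invariant unital C*-subalgebra. Let $U = C^*(C, \ld(G))$, let $J$ be the ideal of ghosts in $U$, and let $\overline{J}$ be the image of $J$ in the Calkin algebra. Then $\overline{J} \otimes D$ is a hereditary subquotient of $\Cr(G, C \otimes Q_D, \tau \otimes \gm)$.
\end{prp}

\begin{proof}
Write $Q = Q_D$. We work with adjointable operators on the Hilbert module $\ell^2(G,Q)$. These include $L(\ell^2(G)) \otimes Q$, and the compact ones form $K \otimes Q$. For $q \in Q$ define
\[
(\pi(q)\xi)(g) = \gm_g^{-1}(q)\, \xi(g).
\]
The maps $f \otimes q \mapsto (f \otimes 1)\pi(q)$ and $g \mapsto \ld_g \otimes 1$ form the regular covariant representation induced from the homomorphism $f \otimes q \mapsto f(1) q$. Therefore
\[
R = \over{\mathrm{span}} \big\{ \pi(q)(y \otimes 1) \colon q \in Q, \ y \in U \big\}
\]
is a quotient of the reduced crossed product. Since $\pi(d) = 1 \otimes d$ for $d \in D$, the algebra $N = J \otimes D$ is contained in $R$.

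Let $x \in J$, $d \in D$, and $h \in G$, and set $t = (x \otimes 1)\pi(d s_h)$. By (\ref{Eq:Rel}), the $(g,k)$ entry of $t^*t$ is
\[
(x^*x)_{g,k}\, s_{g^{-1}h}^* d^* d\, s_{k^{-1}h} = \dt_{g,k}\, \ph(d^*d)\, (x^*x)_{g,g} \cdot 1.
\]
Since $x^*x$ is a ghost, $t^*t \in c_0(G) \otimes 1$. So $t \in K \otimes Q$. It follows that
\begin{equation}\label{Eq:Ann}
N \pi(D s_h) \subset K \otimes Q
\qquad \text{and} \qquad
\pi(s_h^* D) N \subset K \otimes Q.
\end{equation}

We claim that $NRN \subset N + K \otimes Q$. The right hand side is closed, and $(U \otimes 1)N \subset N$. So it is enough to consider $N \pi(q) N$ for $q$ in one of the sets in Proposition \ref{P:T}(2). If $q \in D$, then $N\pi(q)N \subset N$. In the other two cases, use (\ref{Eq:Ann}). This proves the claim.

The image $\overline{N}$ of $N$ in $R/(R \cap (K \otimes Q))$ is therefore a hereditary subalgebra. For finite $F \subset G$, let $e_F$ be the projection onto $\ell^2(F)$. If $x \in N \cap (K \otimes Q)$, then $x = \lim_F (e_F \otimes 1) x (e_F \otimes 1)$, so $x \in K \otimes D$. Hence the surjection $N \to \overline{J} \otimes D$ factors through $\overline{N}$.
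\end{proof}

\begin{lem}\label{L:Free}
Let $x \in \Cu(G)$. There is a $\tau$-invariant unital C*-subalgebra $C \subset \ell^{\infty}(G)$ such that:
\begin{enumerate}
\item $x \in C^*(C, \ld(G))$.
\item $C \cong C(X)$ for a totally disconnected compact metrizable space $X$ on which $G$ acts freely.
\item For every $D$ as above, $C \otimes Q_D$ is purely infinite and has the projection property, and $\tau \otimes \gm$ is strongly pointwise outer.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x$ as the limit of a sequence of finite sums $\sum_g f_g \ld_g$ in which each $f_g$ has finite range. For each $g \neq 1$, partition $G$ into three sets $E$ with $gE \cap E = \varnothing$. This can be done separately on each orbit of $\langle g \rangle$. Let $C$ be generated by all translates of the characteristic functions of these sets and of the level sets of the functions $f_g$. Then (1) and (2) hold.

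The algebra $C(X,Q_D)$ is a direct limit of finite direct sums of copies of $Q_D$, so it is purely infinite by Proposition 4.18 of \cite{KR1}. Its ideals are the algebras $C_0(V,Q_D)$ with $V \subset X$ open, and each such $V$ is the union of an increasing sequence of compact open sets. This gives the projection property. An inner automorphism fixes all primitive ideals, so freeness implies strong pointwise outerness.
\end{proof}

\begin{thm}\label{T:Char}
Let $G$ be a countable group, and let (P) be any one of the four properties in Theorem \ref{T:Pos}. The following are equivalent:
\begin{enumerate}
\item $G$ is exact.
\item Whenever $\af$ is a strongly pointwise outer action of $G$ on a separable C*-algebra $A$ with (P), the algebra $\Cr(G,A,\af)$ has (P).
\item Whenever $X$ is a totally disconnected compact metrizable space and $\af$ is an action of $G$ on $C(X,\OI)$ which induces a free action on $X$, the algebra $\Cr(G,C(X,\OI),\af)$ has topological dimension zero.
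\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{T:Pos} shows that (1) implies (2). As in the proof of Lemma \ref{L:Free}, the algebras in (3) have all four properties and the actions there are strongly pointwise outer. So (2) implies (3).

Suppose that $G$ is not exact. Choose a noncompact ghost $x$ by Theorem \ref{T:RW}, and choose $C \cong C(X)$ by Lemma \ref{L:Free}. Take $D = C([0,1])$, so that $C \otimes Q_D \cong C(X,\OI)$. In Proposition \ref{P:Ghost} we have $\overline{J} \neq 0$. By Proposition \ref{P:Basic}, the reduced crossed product does not have topological dimension zero.
\end{proof}

To destroy pure infiniteness we need more information about $\overline{J}$.

\begin{dfn}
We say that $G$ \emph{contains an expander} if there are a finite symmetric set $S \subset G \setminus \{1\}$, finite sets $X_n \subset G$ with $\card(X_n) \to \infty$, and $c > 0$, with the following property. The graph on $X_n$ in which $x$ and $y$ are adjacent when $xy^{-1} \in S$ is connected, and all nonzero eigenvalues of its Laplacian are at least $c$.
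\end{dfn}

Osajda \cite{Os} has constructed finitely generated groups whose Cayley graphs contain isometrically embedded expanders. These satisfy the definition. The projection in the next lemma is the familiar one from the counterexamples to the Baum--Connes conjecture in \cite{HLS}.

\begin{lem}\label{L:Proj}
Suppose that $G$ contains an expander. Then there are a projection $e \in \ell^{\infty}(G)$ and a ghost projection $p \in C^*(e,\ld(G))$ such that the image of $p\, \Cu(G)\, p$ in the Calkin algebra is nonzero and commutative.
\end{lem}

\begin{proof}
Choose finite symmetric sets $F_1 \subset F_2 \subset \cdots$ with union $G$ and with $S \cup \{1\} \subset F_1$. Right translation of $X_n$ does not change its graph. So we may inductively arrange that $X_n \cap F_n X_m = \varnothing$ for $m < n$. Let $e$ be the characteristic function of $\bigcup_n X_n$, and set
\[
\Delta = 1 - e + \sum_{s \in S} \big( e \ld_s e \ld_s^* - e \ld_s e \big).
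\]
This is the direct sum of the Laplacians of the $X_n$ and the identity operator on the complement. Thus $0$ is isolated in its spectrum, and the projection $p$ onto its kernel lies in $C^*(e,\ld(G))$.

The normalized characteristic functions $\xi_n$ of the $X_n$ form an orthonormal basis for the range of $p$. So $p$ is a noncompact ghost. For $f \in \ell^{\infty}(G)$ and $g \in G$, we have $\langle f \ld_g \xi_m, \xi_n \rangle = 0$ for all but finitely many pairs $m \neq n$. Thus $p f \ld_g p$ is diagonal in this basis, up to an operator of finite rank.
\end{proof}

\begin{thm}\label{T:Exp}
Let $G$ be a countable group which contains an expander, and let $D$ be any nonzero separable unital C*-algebra. Then $G$ has a strongly pointwise outer action $\af$ on a separable unital purely infinite C*-algebra $A$ with the projection property, such that $D$ is a hereditary subquotient of $\Cr(G,A,\af)$.

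In particular, $G$ has such an action on an algebra $C(X,\OI)$ for which the reduced crossed product is not weakly purely infinite and has none of the properties in Theorem \ref{T:Pos}.
\end{thm}

\begin{proof}
Apply Lemma \ref{L:Free} to the projection $p$ of Lemma \ref{L:Proj}, and take $A = C \otimes Q_D$. The corner of $\overline{J}$ determined by $p$ is unital and commutative, so it has a character. Hence $D$ is a quotient of a corner of $\overline{J} \otimes D$. Now apply Proposition \ref{P:Ghost}. For the last statement, take $D = C([0,1])$ and use Proposition \ref{P:Basic}.
\end{proof}

If outerness is not required, the coefficient algebra can be simple.

\begin{cor}\label{C:Wreath}
There is an action $\af$ of a finitely generated group $W$ on $\OI$, by permutations of the standard generators, such that $\Cr(W,\OI,\af)$ has a subquotient isomorphic to $K$. In particular, this crossed product is not purely infinite.
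\end{cor}

\begin{proof}
Let $G$ be a finitely generated group which contains an expander. Let $W = \big( \bigoplus_G \Z/2\Z \big) \rtimes G$ act on $Q_{\C} = \OI$ through the action $\gm$ of its quotient $G$. Then
\[
\Cr(W,\OI,\af) \cong \Cr \Big( G, \, C^* \big( {\textstyle \bigoplus_G} \Z/2\Z \big) \otimes \OI \Big).
\]
Let $e$ be as in Lemma \ref{L:Proj}, and let $C$ be generated by $1$ and the translates of $e$. Sending the generator of the summand indexed by $g$ to $2\tau_g(e) - 1$ gives an equivariant surjection $C^*\big(\bigoplus_G \Z/2\Z\big) \to C$. So $\Cr(G, C \otimes \OI, \tau \otimes \gm)$ is a quotient of $\Cr(W,\OI,\af)$.

As in the proof of Theorem \ref{T:Exp}, it follows that $\C$ is a hereditary subquotient of $\Cr(W,\OI,\af)$. Equivalently, the range of some irreducible representation contains the compact operators. The Hilbert space of this representation is separable, and it is infinite dimensional because $\OI$ acts unitally on it.
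\end{proof}

We have not determined whether expanders are needed.

\begin{qst}
Does every countable group which is not exact have an action on a purely infinite C*-algebra whose reduced crossed product is not purely infinite?
\end{qst}

\section{Minimal tensor products}\label{S3}

By \cite{OAI} and Theorem 1.3 of \cite{KS1}, the minimal tensor product of a purely infinite algebra and an exact algebra is purely infinite. We show that exactness cannot be dropped, even if both factors are purely infinite. The use of property (T) to produce unexpected ideals in minimal tensor products goes back to Wassermann \cite{Ws}.

\begin{thm}\label{T:Tensor}
There are separable unital purely infinite C*-algebras $A$ and $B$, with $A$ simple, and a projection $p \in A \otimes B$, such that $p(A \otimes B)p$ has a character. In particular, $A \otimes B$ is not weakly purely infinite.
\end{thm}

We first construct the algebras. Let $\Gm = \mathrm{SL}_3(\Z)$. It has property (T), so there is a projection in $C^*(\Gm)$ whose image in any unitary representation is the projection onto the invariant vectors (see \cite{BO}). The group $\Gm$ acts doubly transitively on the projective plane over each field of prime order. Taking the complements of the constant functions, we obtain irreducible representations $\pi_n \colon \Gm \to M_{k(n)}$. They have finite image, they are given by real matrices, and $k(1) < k(2) < \cdots$.

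Let $(c_j)_{j \in \N}$ be dense in the set of positive contractions in $C^*(\Gm)$. Choose states $\omega_{n,j}$ on $M_{k(n)}$ with $\omega_{n,j}(\pi_n(c_j)) = \| \pi_n(c_j) \|$, and set $\ph_n = \sum_j 2^{-j} \omega_{n,j}$. After passing to a subsequence, we may assume that $\| \pi_n(x) \|$ and $\ph_n(\pi_n(x))$ converge for every $x \in C^*(\Gm)$.

Let $D \subset \prod_n M_{k(n)}$ be generated by $\bigoplus_n M_{k(n)}$ and the unitaries $w_g = (\pi_n(g))_{n}$ for $g \in \Gm$. Let $z_n \in D$ be the identity of $M_{k(n)}$, and set $D_{\infty} = D / \bigoplus_n M_{k(n)}$. The formula $\ph(d) = \lim_n \ph_n(d_n)$ defines a state on $D_{\infty}$.

This state is faithful. Indeed, let $x \in C^*(\Gm)$ be a positive contraction with $r = \lim_n \| \pi_n(x) \| > 0$. Choose $j$ with $\| c_j - x \| < r/3$. Then $\omega_{n,j}(\pi_n(x)) \geq \| \pi_n(x) \| - 2r/3$, so $\lim_n \ph_n(\pi_n(x)) \geq 2^{-j} r/3$.

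Let $(\psi_i)_{i \in \N}$ list each of the states $d \mapsto \mathrm{tr}(d_n)$ on $D$ infinitely often, where $\mathrm{tr}$ is the normalized trace. Set
\[
A = \T(D,(\psi_i)),
\]
with generating isometries $s_i$. This algebra is simple and purely infinite.

Set $Q_n = \T\big(M_{k(n)}, (\ph_n, \ph_n, \ldots)\big)$, with generating isometries $t_{n,i}$ for $i \in \N$. Set $t_i = (t_{n,i})_n$, and define
\[
B = C^* \Big( D, \ \bigoplus_n Q_n, \ t_1, t_2, \ldots \Big) \subset \prod_n Q_n.
\]
Let $\rho_n \colon B \to Q_n$ be the coordinate map. Using matrix units $e_{j,l}$ for $M_{k(n)}$, define a conditional expectation $E_n$ of $Q_n$ onto the relative commutant of $M_{k(n)}$ by
\[
E_n(y) = \frac{1}{k(n)} \sum_{j,l} e_{j,l}\, y\, e_{l,j}.
\]
Since $\pi_n$ is irreducible, $E_n(y)$ is also the average of $u y u^*$ over $u$ in the finite group $\pi_n(\Gm)$.

\begin{lem}\label{L:B}
The algebra $B$ is purely infinite, and for every $b \in B$ we have
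\[
\lim_{n \to \infty} \dist \big( E_n(\rho_n(b)), \, \C \cdot 1 \big) = 0.
\]
\end{lem}

\begin{proof}
The algebra $B / \bigoplus_n Q_n$ is generated by $D_{\infty}$ and the images of the $t_i$. These satisfy (\ref{Eq:Rel}) with all states equal to $\ph$. So this algebra is a nonzero quotient of the simple purely infinite algebra $\T(D_{\infty},(\ph,\ph,\ldots))$. Extensions of purely infinite algebras are purely infinite (Theorem 4.19 of \cite{KR1}), so $B$ is purely infinite.

Proposition \ref{P:T}(2), applied to this quotient, shows that the sets $\bigoplus_n Q_n$, $D$, $D t_i B$, and $B t_i^* D$ span a dense subspace of $B$. The second assertion is clear for $b$ in either of the first two sets. By taking adjoints, it remains only to treat $b = d t_i c$ with $d \in D$ and $c \in B$.

Fix $n$, and write $k = k(n)$. Then $E_n(\rho_n(b)) = vw$, where $v$ is the row and $w$ is the column with entries
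\[
v_{(j,l)} = k^{-1/2} e_{j,l}\, d_n t_{n,i}
\qquad \text{and} \qquad
w_{(j,l)} = k^{-1/2} \rho_n(c)\, e_{l,j}.
\]
We have $w^*w = E_n(\rho_n(c^*c))$, so $\| w \| \leq \| c \|$. By (\ref{Eq:Rel}),
\[
v_{(j,l)}^* v_{(j',l')} = k^{-1} \dt_{j,j'}\, \ph_n( d_n^* e_{l,l'} d_n ) \cdot 1.
\]
The scalar matrix $\big( \ph_n( d_n^* e_{l,l'} d_n ) \big)_{l,l'}$ is positive and has trace at most $\| d \|^2$. So $\| v \|^2 \leq k^{-1} \| d \|^2$. Therefore $\| E_n(\rho_n(b)) \| \leq k(n)^{-1/2} \| c \| \| d \|$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Tensor}]
Let $p \in D \otimes D \subset A \otimes B$ be the image of the Kazhdan projection under the representation $g \mapsto w_g \otimes w_g$. Set $\sigma_n = \id_A \otimes \rho_n$ and
\[
p_n = \sigma_n(p) \in D \otimes M_{k(n)} \subset \prod_m M_{k(m)} \otimes M_{k(n)}.
\]
The $m$th coordinate of $p_n$ is the projection onto the invariant vectors of $\pi_m \otimes \pi_n$. By Schur's Lemma, it is nonzero exactly when $m = n$. Thus
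\begin{equation}\label{Eq:pn}
0 \neq p_n \leq z_n \otimes 1
\qquad \text{and} \qquad
p_n (w_g \otimes \pi_n(g)) = p_n \quad (g \in \Gm).
\end{equation}

We claim that
\begin{equation}\label{Eq:Scalar}
\lim_{n \to \infty} \dist \big( p_n \sigma_n(x) p_n, \, \C p_n \big) = 0
\end{equation}
for all $x \in A \otimes B$. By Proposition \ref{P:T}(2), it suffices to consider $x = a \otimes b$, where either $a = w_g$ for some $g \in \Gm$, or $a$ is in one of the sets $z_m D$, $D s_i A$, or $A s_i^* D$.

For $d \in D$ we have $\| z_n d s_i \|^2 = \psi_i(d^* z_n d)$, which vanishes for all but at most one $n$. So if $a$ is in one of the three sets just listed, then $z_n a z_n = 0$ for large $n$. In this case (\ref{Eq:Scalar}) follows from the first part of (\ref{Eq:pn}).

Suppose that $a = w_g$. Set $y = \rho_n(w_g^* b)$. The second part of (\ref{Eq:pn}) gives
\[
p_n \sigma_n(x) p_n = p_n (1 \otimes y) p_n = p_n \big( 1 \otimes \pi_n(h) y \pi_n(h)^* \big) p_n
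\]
for all $h \in \Gm$. Averaging, we get $p_n \sigma_n(x) p_n = p_n (1 \otimes E_n(y)) p_n$. Now (\ref{Eq:Scalar}) follows from Lemma \ref{L:B}. This proves the claim.

For $x \in p(A \otimes B)p$, choose scalars $\chi_n(x)$ with $\| \sigma_n(x) - \chi_n(x) p_n \| \to 0$. The sequence $(\chi_n(x))_n$ is bounded, and is unique up to sequences which tend to zero. Since the $\sigma_n$ are homomorphisms, its limit along a fixed free ultrafilter defines a unital homomorphism $p(A \otimes B)p \to \C$. The last statement of the theorem follows from Proposition \ref{P:Basic}(1).
\end{proof}

\section{Weakly purely infinite C*-algebras}\label{S4}

Property pi-$n$ concerns sums of $n$ copies of a single element. The main result of this section is that a similar conclusion holds for sums of a fixed number of unrelated elements.

\begin{thm}\label{T:Comp}
For every $n \in \N$ there is $m \in \N$ with the following property. Let $A$ be a C*-algebra with property pi-$n$, and let $a, b_1, \ldots, b_m \in A_+$ satisfy $a \in \Id(b_j)$ for all $j$. Then
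\[
a^{\oplus k} \precsim b_1 \oplus \cdots \oplus b_m
\]
for all $k \in \N$.
\end{thm}

If $A$ is weakly purely infinite, so is $K \otimes A$ (Proposition 4.5 of \cite{KR2}). Applied to $K \otimes A$, the theorem shows that the Cuntz semigroup of $A$ has $m$-comparison for some $m$.

We use three standard facts; see Sections 2 and 3 of \cite{KR1}.
\begin{itemize}
\item[(a)] If $b$ is properly infinite and $a \in \Id(b)_+$, then $a \precsim b$. This also holds in matrix algebras.
\item[(b)] If $a \precsim b$ and $\dt > 0$, there is a rectangular matrix $r$ with $r^*r = (a-\dt)_+$ and $rr^* \in \Her(b)$.
\item[(c)] If $a \geq 0$ is in the closure of an increasing union of ideals and $\ep > 0$, then $(a-\ep)_+$ is in one of these ideals.
\end{itemize}

Call $(v_1, \ldots, v_n)$ an \emph{$n$-frame with base $c$} if $v_i^* v_j = \dt_{i,j} c$ for all $i,j$. As in \cite{KR2}, we obtain a uniform bound by passing to a product.

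\begin{lem}\label{L:Frames}
For every $n \in \N$ there is $L \in \N$ with the following property. If $A$ has property pi-$n$, $a \in A_+$, and $\ep > 0$, then there are $L$ $n$-frames in $\Her(a)$ whose bases generate an ideal containing $(a-\ep)_+$.
\end{lem}

\begin{proof}
Otherwise, for each $k \in \N$ there are $A_k$, $a_k$, and $\ep_k$ for which $k$ frames do not suffice. Replacing $a_k$ by $\min(a_k/(2\ep_k), 1)$, we may assume that $\| a_k \| \leq 1$ and $\ep_k = \frac12$. Set $a = (a_k)_k \in \prod_k A_k$, and let $C = \Her(a)$.

We claim that $C$ has no irreducible representation $\pi$ on a finite dimensional space $H$. If it does, choose a positive contraction $c \in C$ with $\pi(c) = 1$. Set $d = (c - \frac14)_+$ and $f = \min(4c,1)$, so that $fd = d$. In each coordinate, $d_k^{\oplus(n+1)} \precsim d_k^{\oplus n}$. By (b), there is $r_k \in M_{n,n+1}(A_k)$ with
\[
r_k^* r_k = \big( d_k - \tfrac14 \big)_+^{\oplus(n+1)}
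\qquad \text{and} \qquad
r_k r_k^* \in \Her(d_k^{\oplus n}).
\]
The sequence $r = (r_k)_k$ is bounded. Its matrix entries are unchanged by multiplication by $f$ on either side, so they lie in $C$. Then $\pi(r)^* \pi(r) = \frac12 \cdot 1$, so $\pi(r) \colon H^{n+1} \to H^n$ is injective. This contradiction proves the claim.

Glimm's Lemma, which follows from Kadison transitivity and projectivity of $C_0((0,1],M_n)$ \cite{Lr}, now gives, for each irreducible representation $\pi$ of $C$, a homomorphism $C_0((0,1],M_n) \to C$ whose range is not contained in $\ker(\pi)$. The images of the functions $t \mapsto t e_{i,1}$ form an $n$-frame whose base is not in $\ker(\pi)$. So the bases of $n$-frames generate $C$ as an ideal. By (c), some finite number $L$ of them generate an ideal containing $(a - \frac12)_+$. Evaluating at the coordinate $L$ contradicts the choice of $a_L$.
\end{proof}

The next lemma is the main step. Property pi-$n$ maps the base of a frame into $n$ copies of $b_l$. By transposing this column, we map the whole frame into a single copy of $b_l$ without losing the ideal it generates.

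\begin{lem}\label{L:Lower}
Let $L$ be as in Lemma \ref{L:Frames}. Let $A$ have property pi-$n$, let $a, b_1, \ldots, b_L \in A_+$ satisfy $a \in \Id(b_l)$ for all $l$, and let $\ep > 0$. Then there is $c \in \Her(a)_+$ such that
\[
c \precsim b_1 \oplus \cdots \oplus b_L
\qquad \text{and} \qquad
(a-\ep)_+ \in \Id(c).
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{L:Frames} with $\ep/2$ in place of $\ep$. We obtain frames $(v_{l,1}, \ldots, v_{l,n})$ in $\Her(a)$ with bases $c_l$, for $l = 1, \ldots, L$. By (c), there is $\dt > 0$ such that the elements $(c_l - \dt)_+$ generate an ideal containing $(a-\ep)_+$.

By (a), we have $c_l \precsim b_l^{\oplus n}$. So (b) provides $r_{l,1}, \ldots, r_{l,n} \in \overline{b_l A}$ with $\sum_i r_{l,i}^* r_{l,i} = (c_l - \dt)_+$. Define
\[
t_l = \sum_{i=1}^n r_{l,i} v_{l,i}^*
\qquad \text{and} \qquad
c = \sum_{l=1}^L t_l^* t_l.
\]
Then $t_l^* t_l \in \Her(a)$ and $t_l t_l^* \in \Her(b_l)$. So $c \in \Her(a)$ and $c \precsim b_1 \oplus \cdots \oplus b_L$. Moreover, $t_l v_{l,i} = r_{l,i} c_l$, whence
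\[
c_l (c_l - \dt)_+ c_l = \sum_{i=1}^n v_{l,i}^* t_l^* t_l v_{l,i} \in \Id(c).
\]
Thus $\Id(c)$ contains every $(c_l - \dt)_+$, and hence contains $(a-\ep)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Comp}]
Take $m = nL$. Let $\ep > 0$, and set $c_0 = a$. For $j = 1, \ldots, n$, we construct $c_j \in \Her(c_{j-1})_+$ such that
\[
c_j \precsim b_{(j-1)L+1} \oplus \cdots \oplus b_{jL}
\qquad \text{and} \qquad
(a - j\ep/n)_+ \in \Id(c_j).
\]
Given $c_{j-1}$, use (c) to find $\dt > 0$ with $(a - j\ep/n)_+ \in \Id((c_{j-1} - \dt)_+)$. Since $c_{j-1} \in \Her(a)$, it lies in $\Id(b_l)$ for every $l$. So Lemma \ref{L:Lower}, applied to $c_{j-1}$ and $\dt$, provides $c_j$.

Using (a) at the first step, we now get
\[
(a-\ep)_+^{\oplus k} \precsim c_n^{\oplus n} \precsim c_1 \oplus \cdots \oplus c_n \precsim b_1 \oplus \cdots \oplus b_m.
\]
Since $\ep > 0$ is arbitrary, the result follows.
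\end{proof}

The following corollary was proved for purely infinite algebras in Theorem 4.24 of \cite{KR1}. The use of spectral intervals in the proof is as in the theory of soft elements \cite{TV}.

\begin{cor}\label{C:Stable}
Let $A$ be weakly purely infinite, and let $a \in A_+$. If $\Her(a)$ has no nonzero unital quotient, then $a$ is properly infinite and $\Her(a)$ is stable.
\end{cor}

\begin{proof}
We may assume that $A = \Her(a)$. Let $m$ be as in Theorem \ref{T:Comp}. For $0 \leq s < t$, set $h_{s,t} = (a-s)_+ (t-a)_+$. In $A/\Id(h_{0,t})$, the spectrum of the image of $a$ misses $(0,t)$, so this quotient is unital or zero. Hence $h_{0,t}$ is full for every $t > 0$.

Let $\ep > 0$. By (c), there are $\ep = t_0 > t_1 > \cdots > t_m > 0$ such that $b_j = h_{t_j, t_{j-1}}$ satisfies $(a-\ep)_+ \in \Id(b_j)$ for all $j$. The $b_j$ are orthogonal to each other and to $(a-\ep)_+$. With $b = \sum_j b_j$, Theorem \ref{T:Comp} gives
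\[
(a-\ep)_+ \oplus (a-\ep)_+ \precsim b \precsim a.
\]
So $a$ is properly infinite.

Moreover, for $y \in \Her((a-\ep)_+)_+$ and $\dt > 0$, fact (b) gives $r$ with $r^*r = (y-\dt)_+$ and $rr^* \in \Her(b)$. Then $r^2 = 0$. Thus the elements $r^*r$ with $r^2 = 0$ are dense in $A_+$. By \cite{HR}, a $\sigma$-unital C*-algebra with this property is stable.
\end{proof}

\begin{cor}\label{C:KR}
Let $A$ be a weakly purely infinite C*-algebra. Assume one of the following:
\begin{enumerate}
\item No quotient of $A$ contains a nonzero projection.
\item For all $a \in A_+$ and $\ep > 0$, there are orthogonal $b_1, b_2 \in \Her(a)_+$ such that $(a-\ep)_+ \in \Id(b_1) \cap \Id(b_2)$.
\end{enumerate}
Then $A$ is purely infinite, and hence, by \cite{OAI}, strongly purely infinite.
\end{cor}

\begin{proof}
Every quotient of a hereditary subalgebra of $A$ embeds in a quotient of $A$. So in case (1), Corollary \ref{C:Stable} applies to every $a \in A_+$.

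In case (2), let $a \in A_+$ and $\ep > 0$, and let $m$ be as in Theorem \ref{T:Comp}. Repeated use of the hypothesis and of (c) gives $m$ orthogonal positive elements of $\Her(a)$, each generating an ideal which contains $(a-\ep)_+$. So $(a-\ep)_+ \oplus (a-\ep)_+ \precsim a$.
\end{proof}

Condition (2) is also necessary for pure infiniteness, by (b). The earlier criterion, Proposition 4.15 of \cite{KR2}, requires in addition that $b_1$ and $b_2$ be equivalent. We have not been able to verify condition (2) in general, even when $a = 1$.

\begin{qst}
Does every nonzero unital weakly purely infinite C*-algebra contain two orthogonal full positive elements?
\end{qst}

\end{document}
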